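# Non-backtracking outliers of weighted random graphs come from the mean or from cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stephan and Massoulié located the non-backtracking eigenvalues of a sparse weighted random graph outside the disc of radius √ρ ∨ L. Here ρ is the norm of the second-moment matrix and L bounds the weights. We determine the spectrum outside radius (1+ε)√ρ. Up to an error n^{-1/2+o(1)}, it consists of the eigenvalues of the mean matrix and the roots of the weights of short cycles. The weights need only have uniformly integrable squares, and no rank or sparsity assumption is made. We also compute the eigenvector overlaps and obtain a polynomially small error in the bulk radius. The proof inverts the operator approximately by a sum over self-avoiding paths.

## 1. Setting and previous results

Let $A$ be a real symmetric $n\times n$ random matrix, $n\ge3$, with zero diagonal and independent entries above the diagonal. Let $Q,K$ be symmetric matrices with
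$$Q_{xy}=\mathbb EA_{xy},\qquad K_{xy}=\mathbb EA_{xy}^2\qquad(x\ne y).$$
Their diagonals are arbitrary, with $K_{xx}\ge0$. Put $\rho=\|K\|$. The non-backtracking matrix is indexed by the set $\vec E$ of ordered pairs $e=(e_1,e_2)$ of distinct vertices:
$$B_{ef}=A_f\,\mathbf 1\{e_2=f_1,\ f_2\ne e_1\}.$$

The main example is the *graph model* of [SM]: the edge $xy$ is present with probability $P_{xy}\le d/n$ and carries an independent weight $W_{xy}$. Columns of $B$ indexed by absent edges vanish, so $B$ has the same nonzero spectrum as the matrix in [SM].

**Previous results.** Bordenave, Lelarge and Massoulié [BLM] treated unweighted block models. The best general weighted result I know is [SM, Theorem 2], which builds on [BCN]. Suppose that $|W_{xy}|\le L$, that $Q$ and $K$ have rank $n^{o(1)}$, that the eigenvectors of $Q$ are delocalized, and that $(\log d)^2=o(\log n)$. That theorem then gives the following.

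- Eigenvalues of $Q$ exceeding $\sqrt\rho\vee L$ by a constant factor are approximated by eigenvalues of $B$. For fixed parameters the error is $n^{-c}$, with a small model-dependent $c$.
- All other eigenvalues have modulus at most $(1+o(1))(\sqrt\rho\vee L)$. For fixed parameters the $o(1)$ is $O(\log\log n/\log n)$.

For Gaussian weights, [SM] takes $L\asymp\sqrt{\log n}$, which locates no eigenvalue at bounded degree. The authors suggest that this factor is superfluous.

Abbe, Li and Sly [ALS] treat unweighted graphons of constant expected degree, with stated errors $O(1/\log n)$. Fernandez, Stephan and Zhu [FSZ] treat block models made of weighted hypergraph layers. They state outlier errors $n^{-c}$, a bulk bound $\sqrt\rho+o(1)$, and exact overlaps. McKenzie [McK] proves $|\lambda_2(B)|\ge\sqrt d-o(1)$ for the Erdős–Rényi graph $\mathcal G(n,d/n)$ with fixed $d>1$.

The term $L$ cannot simply be deleted. Superpose $\mathcal G(n,2/n)$ with weight $1$ and $\mathcal G(n,10^{-4}/n)$ with weight $10$. Then $\|Q\|\approx2.001$ and $\rho\approx2.01$. With probability bounded below, the second layer contains a triangle, and then $B$ has spectral radius at least $10$ by Perron–Frobenius. In particular, [FSZ, Theorem 1], which is stated without such a term, needs a restriction on the weights. We show that cycles are the only obstruction.

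## 2. Results

For a matrix $M$ and a set of edges $H$, write $M^H=\prod_{e\in H}M_e$. Cycles are simple, unoriented, and of length at least $3$. The *cycle roots* form the multiset containing, for each cycle $C$ with $A^C\neq0$, two copies of every solution of
$$\lambda^{|C|}=A^C .$$
Let $\Sigma$ be the multiset union of $\operatorname{spec}Q$ and the cycle roots.

Two multisets *agree outside radius $t$ up to $s$* if there is a partial matching between them that covers all their elements of modulus at least $t$, with matched elements at distance at most $s$. Eigenvalues are counted with algebraic multiplicity.

**Theorem 1.** There is an absolute constant $C_0$ with the following property. Let $\vartheta>0$, $0<\varepsilon\le1$, $h\ge1$ and $\kappa\ge\max(C_0,1/\varepsilon)$. Assume that $\vartheta^2\ge\rho$ and that

- **(H1)** $|Q_{xy}|\le\kappa\vartheta/n$ and $K_{xy}\le\kappa\vartheta^2/n$ for all $x,y$;
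- **(H2)** $\mathbb E\big[A_{xy}^2\mathbf 1\{|A_{xy}|>h\vartheta\}\big]\le\kappa^{-C_0}K_{xy}$ for all $x,y$;
- **(H3)** $\Xi:=\kappa\,h^{(\log\kappa)/\varepsilon}\log n$ satisfies $\Xi^{C_0}\le n^{1/6}$.

Put $\sigma=\Xi^{C_0}n^{-1/2}$. With probability at least $1-1/\kappa$, the following both hold.

**(a)** The spectrum of $B$ and $\Sigma$ agree outside radius $(1+\varepsilon)\vartheta$ up to $\sigma\vartheta$.

**(b)** Let $\mu$ be an eigenvalue of $Q$, of any multiplicity, with $|\mu|\ge(1+\varepsilon)\vartheta$ and spectral projection $\mathsf P_\mu$. Suppose all other eigenvalues of $Q$ and all cycle roots are at distance at least $n^{-1/4}\vartheta$ from $\mu$. Let $\xi$ be an eigenvector of $B$ whose eigenvalue is within $\sigma\vartheta$ of $\mu$, and put $y(x)=\sum_{w\ne x}A_{xw}\,\xi(x,w)$. Then $y\neq0$ and, for some $|\delta|\le1/\kappa$,
$$\|y\|^2=(1+\delta)\sum_xg_\mu(x)\,|(\mathsf P_\mu y)(x)|^2,\qquad g_\mu=(I-K/\mu^2)^{-1}\mathbf 1 .$$

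If $K\mathbf 1=\rho\mathbf 1$, part (b) says that $\|\mathsf P_\mu y\|^2/\|y\|^2=(1+O(1/\kappa))(1-\rho/\mu^2)$. We use the vertex vector $y$, as in [FSZ] and [SM, Proposition 1], in place of the edge vector $\xi$.

Large cycle roots are few. A $k$-cycle gives $2k$ roots and occurs $2k$ times in $\operatorname{tr}K^k$. By Markov's inequality, the expected number of roots of modulus at least $t$ coming from $k$-cycles is at most
$$t^{-2k}\operatorname{tr}K^k\le\|K\|_F^2\,\rho^{-2}\,(\rho/t^2)^k.\tag{1}$$

**Corollary 2 (threshold $\sqrt\rho$).** Fix $\varepsilon\in(0,1]$. Conclusions (a) and (b) hold with $\vartheta=\sqrt\rho$, $\kappa\to\infty$ and $\sigma=n^{-1/2+o(1)}$ in each of these cases.

1. The graph model, where $d$, $1/\rho$ and $\max\mathbb EW_{xy}^2$ are bounded and the variables $W_{xy}^2/\mathbb EW_{xy}^2$ are uniformly integrable.
2. The graph model, where $|W_{xy}|\le L$ and $\log(2+d+L/\sqrt\rho)=o(\sqrt{\log n})$.
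3. The dense model $A_{xy}=Q_{xy}+W_{xy}/\sqrt n$, where $\max|Q_{xy}|=O(1/n)$ and the $W_{xy}$ have a fixed law with mean $0$ and variance $1$ (take $K_{xx}=0$).

*Proof.* In cases 1 and 3, for every large fixed $\kappa$ there is a constant $h$ for which the hypotheses hold for large $n$. Let $\kappa\to\infty$ slowly. In case 2, take $h=2+L/\sqrt\rho$ and $\kappa=(2+d)h^2\log n$, so that $\log\Xi=o(\log n)$. ∎

Case 2 contains the regime of [SM] described above whenever that theorem locates an eigenvalue, because then $L\le\|Q\|\le\sqrt{d\rho}$. The exponent $1/2$ is optimal, since $\mathcal G(n,d/n)$ and $\mathcal G(n,(d+n^{-1/2})/n)$ are mutually contiguous.

**Corollary 3 (polynomial bulk bound).** There is an absolute $c>0$ such that the following holds for large $n$. In the graph model, let $|W_{xy}|\le L$, $d\le n^c$ and $\vartheta=\sqrt\rho\vee L$. With probability at least $1-n^{-c}$, the spectra of $B$ and $Q$ agree outside radius $(1+n^{-c})\vartheta$ up to $n^{-1/3}\vartheta$. In particular, for $\mathcal G(n,d/n)$ with $1<d\le n^c$,
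$$|\lambda_2(B)|\le(1+n^{-c})\sqrt d .$$

*Proof.* Take $h=1$ and $\kappa=1/\varepsilon=n^c$, with $c=1/(7C_0)$. Cycle roots have modulus at most $\vartheta$, and $\sigma<\varepsilon$, so none is needed in the matching. ∎

**Corollary 4 (Gaussian weights).** Let $P_{xy}=d/n$ and $W_{xy}\sim\mathcal N(m_{xy},s^2)$, with $d,s>0$ fixed and $m_{xy}$ bounded. Then Corollary 2 applies, and with probability $1-o(1)$ the condition on cycle roots in (b) holds for every $\mu$. However, for each fixed $t$, the probability that $B$ has a non-real eigenvalue of modulus above $t$ is bounded away from $0$ for large $n$.

*Proof.* Case 1 applies because $\mathbb EW^4\le3(\mathbb EW^2)^2$. By (1), the probability that a cycle longer than $k_0$ violates the condition tends to $0$ as $k_0\to\infty$, uniformly for large $n$. The expected number of shorter cycles is bounded, and so is the number of eigenvalues $\mu$. The weights have bounded densities, so a given short cycle has a root within $n^{-1/4}\sqrt\rho$ of a given $\mu$ with probability $o(1)$.

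Finally, with probability bounded below there is a triangle whose weights all exceed $t+1+2\sqrt\rho$. Apply (a) to its non-real roots. ∎

Thus the factor $\sqrt{\log n}$ is unnecessary for recovering the signal, but no constant can replace it in the bound on the remaining eigenvalues.

By [McK], the radius $\sqrt\rho$ cannot be lowered in general. I do not claim that it is the exact bulk edge for every weight law.

**Method.** Self-avoiding path sums were used for inference in [Mas, DHS], and to approximate a resolvent in the Sherrington–Kirkpatrick model in [BSXY]. Here they give an approximate inverse whose error is a sum over walks with no repeated edge. This is why second moments suffice. The mean and the large cycles are then split off by a Grushin problem; see [SZ] for that technique. Cycle contributions are known for directed Erdős–Rényi matrices [Cos], and cycle outliers are discussed for other non-Hermitian ensembles in [MCN]. The proof uses no result from these papers.

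## 3. An approximate inverse

### Conventions

Rescale so that $\vartheta=1$. Let $p$ be a sufficiently large absolute constant. In the notation $\kappa^{O(1)}$, the exponent is absolute and **independent of $p$**. In $\Xi^{O(1)}$, the exponent may depend on $p$ but not on $C_0$. We choose $C_0\ge2p$ last. By (H3), each of the finitely many quantities $\Xi^{O(1)}$ below is then at most $n^{1/100}$.

Put
$$r=(1+\varepsilon/2)^{-1},\quad R=\lceil6p\varepsilon^{-1}\log\kappa\rceil,\quad\ell=R+\lceil6\varepsilon^{-1}\log n\rceil,\quad\hat h=h+2\kappa/n .$$
Since $r\le e^{-\varepsilon/3}$, we have, for fixed $j$,
$$r^{R/2}\le\kappa^{-p},\qquad r^{\ell/2}\le\kappa^{-p}/n,\qquad\sum_kk^jr^{k/2}\le\kappa^{O(1)},\qquad\ell,\ \hat h^R\le\Xi^{O(1)}.\tag{2}$$
The columns of $K$ have norm at most $\kappa/\sqrt n$, and $\|K\|\le1$. Hence
$$(K^j)_{xy}\le\kappa^2/n\qquad(j\ge1).\tag{3}$$

Let $X=A-\mathbb EA$, $\hat A_e=A_e\mathbf 1\{|A_e|\le h\}$ and $\hat X=\hat A-\mathbb E\hat A$. Then
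$$|\mathbb E\hat A_e|\le\frac{2\kappa}n,\quad|\hat X_e|\le\hat h,\quad\mathbb EX_e^2,\ \mathbb E\hat X_e^2\le K_e,\quad\mathbb E(X_e-\hat X_e)^2\le\kappa^{-2p}K_e.\tag{4}$$

For a random matrix polynomial $M(z)=\sum z^kM_k$, define
$$[\![M]\!]=\sum_kr^k\big(\mathbb E\|M_k\|^2\big)^{1/2}.$$
This bounds the $L^2$ norm of $\sum r^k\|M_k\|$, and hence that of $\sup_{|z|\le r}\|M(z)\|$.

### Linearization

We work on $\mathcal H=\mathbb C^n\oplus\mathbb C^{\vec E}$, with projection $\pi$ onto $\mathbb C^n$. Extend $Q$ by zero to $\mathcal H$. With $\bar e=(e_2,e_1)$, set
$$a_e=\delta_{e_1}+\delta_e,\qquad b_e=\delta_{e_2}-\delta_{\bar e},\qquad\mathcal A=\sum_eA_ea_eb_e^\top,\qquad\mathcal X=\sum_eX_ea_eb_e^\top .$$
Then $b_e^\top a_f=\mathbf 1\{e_2=f_1,\ f_2\ne e_1\}$.

Let $\mathbf a,\mathbf b$ be the matrices with columns $A_ea_e$ and $b_e$. Then $B=\mathbf b^\top\mathbf a$ and $\mathcal A=\mathbf a\mathbf b^\top$, so $\det(I-zB)=\det(I-z\mathcal A)$. If $\xi$ is an eigenvector of $B$ with nonzero eigenvalue, then $\psi=\mathbf a\xi$ is an eigenvector of $\mathcal A$ with the same eigenvalue, and $\pi\psi=y$.

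We have
$$\mathcal A=\mathcal X+Q+D,\qquad\|D\|\le4\kappa/\sqrt n.\tag{5}$$
Indeed, the two diagonal blocks of $D$ have norm at most $\kappa/n$. The two off-diagonal blocks have norm at most $\max_x(\sum_yQ_{xy}^2)^{1/2}\le\kappa/\sqrt n$.

### Paths and lassos

Consider a sequence $\gamma=(x_0,\dots,x_k)$ with $1\le k\le\ell+1$ and with $x_1,\dots,x_k$ distinct. It is a *path* if $x_0$ differs from all the other vertices, and a *lasso* if $x_0=x_i$ for some $i\ge3$. In this paper a *trail* means a path or a lasso.

A trail repeats no edge. A lasso contains exactly one cycle, and its first edge lies on that cycle. Write $a_\gamma=a_{(x_0,x_1)}$ and $b_\gamma=b_{(x_{k-1},x_k)}$, and define
$$N_k=\sum_{\text{paths of length }k}X^\gamma a_\gamma b_\gamma^\top,\qquad E_k=\sum_{\text{lassos of length }k}X^\gamma a_\gamma b_\gamma^\top .$$
Prepending a non-backtracking step to a path gives a path or a lasso. Therefore $\mathcal X=N_1$ and $\mathcal XN_k=N_{k+1}+E_{k+1}$. Set
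$$N=\sum_{k=1}^\ell z^kN_k,\qquad G=I+N,\qquad E=\sum_{k\le\ell+1}z^kE_k+z^{\ell+1}N_{\ell+1}.$$
Telescoping gives the exact identity
$$(I-z\mathcal X)\,G=I-E.\tag{6}$$

Define $\hat N_k,\hat E_k$ in the same way from $\hat X$. Keeping only short trails, put $\hat N=\sum_{k\le R}z^k\hat N_k$ and $\hat E=\sum_{k\le R}z^k\hat E_k$.

## 4. Moment estimates

**Lemma 5.** The following bounds hold:
$$[\![E]\!],\ [\![QN]\!],\ [\![NQ]\!]\le\kappa^{O(1)},\qquad[\![QNQ]\!],\ [\![EQ]\!]\le\kappa^{O(1)}n^{-1/2},$$
$$[\![E-\hat E]\!],\quad[\![(N-\hat N)Q]\!],\quad n^{-1/2}[\![N-\hat N]\!]\ \le\ \kappa^{O(1)-p}.$$

*Proof.* Monomials $X^\gamma$ with different edge sets are orthogonal, and at most $2k$ trails of length $k$ share an edge set. So, for deterministic matrices $c_\gamma$,
$$\mathbb E\Big\|\sum_{|\gamma|=k}X^\gamma c_\gamma\Big\|_F^2\le2k\sum_{|\gamma|=k}K^\gamma\|c_\gamma\|_F^2 .$$
The differences $X^\gamma-\hat X^\gamma$ have the same orthogonality property. By (4) and telescoping, they satisfy the same inequality with an extra factor $k^2\kappa^{-2p}$.

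By (3), the sum of $K^\gamma$ over paths of length $k$ is at most $\kappa^2n$. Over lassos it is at most
$$\sum_{i=3}^k\sum_x(K^i)_{xx}(K^{k-i}\mathbf 1)_x\le k\kappa^4 .$$
Also $\|a_e\|=\|b_e\|=\sqrt2$, while $\|Qa_e\|,\|Qb_e\|\le\kappa/\sqrt n$. Each factor $Q$ therefore contributes at most $\kappa/\sqrt n$.

Now sum over $k$ using (2). Terms with $k>R$ gain a factor $\kappa^{-p}$, and the term $z^{\ell+1}N_{\ell+1}$ gains $\kappa^{-p}/n$. ∎

For a graph $H$, let $\chi(H)$ be its number of vertices minus its number of edges. A connected graph has $\chi=1$ if it has no cycle, $\chi=0$ if it has exactly one, and $\chi\le-1$ otherwise.

**Lemma 6.** Let $j\le4$ and $s\in\{-1,0,1\}$. The sum of $K^H$ over all $j$-tuples of trails whose union $H$ has $\chi(H)\le s$ is at most $\Xi^{O(1)}n^s$.

*Proof.* Mark the endpoints of the trails and all vertices of degree at least $3$. Unmarked vertices have degree $2$. The $v$ marked vertices therefore cut $H$ into $q$ chains, with $v-q=\chi$. All but at most $8$ marked vertices have degree at least $3$. Hence $2q\ge3(v-8)$, that is, $q\le24-3\chi$.

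Each trail is a concatenation of distinct whole chains. Up to relabelling the vertices, the tuple is determined by the ends and length of each chain, together with the list of oriented chains in each trail. Since $q\le4(\ell+1)$ and $v\le2q$, there are at most $\ell^{O(q)}$ such types.

For a fixed type, sum over the interior vertices of each chain using (3), and then over the marked vertices. The result is at most $n^v(\kappa^2/n)^q=n^\chi\kappa^{2q}$. The total is therefore at most
$$\sum_{\chi\le s}n^\chi(\kappa\ell)^{O(24-3\chi)}.$$
This is a geometric series of ratio $\Xi^{O(1)}/n\le1/2$. ∎

Let $\eta=\Xi^{-p'}$, where $p'\ge1$ depends only on $p$ and is fixed in Lemma 8. Call a cycle $C$ *significant* if $|C|\le R$ and $|\hat X^C|>\eta$. Let $\iota_C$ be the indicator of this event.

**Lemma 7.** Let $\Pi$ be a product of at most two factors $X^\gamma$, at most four factors $\hat X^\gamma$ with $|\gamma|\le R$, and at most four factors $\iota_C$ with $|C|\le R$. Let $H$ be the union of these trails and cycles. Then $|\mathbb E\Pi|\le\Xi^{O(1)}K^H$.

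*Proof.* If some edge occurs in exactly one factor, and that factor is not an indicator, then $\mathbb E\Pi=0$.

Otherwise take absolute values and use $\iota_C\le\eta^{-2}(\hat X^C)^2$. Each edge of $H$ now carries $|X_e|^i|\hat X_e|^j$ with $i\le2\le i+j$. By (4) and Cauchy–Schwarz, this has expectation at most $\hat h^jK_e$. The exponents $j$ sum to at most $12R$. Thus $|\mathbb E\Pi|\le\eta^{-8}\hat h^{12R}K^H$. ∎

Split $\hat E=\hat E^{\rm sig}+\hat E^\circ$ according to whether the cycle of the lasso is significant or not.

**Lemma 8.** We have $[\![\hat N]\!]\le\Xi^{O(1)}n^{1/4}$. For a suitable $p'$, we also have $[\![\hat E^\circ]\!]\le\kappa^{-p}$.

*Proof.* Use $\|M\|^4\le\operatorname{tr}(MM^\top)^2$ with $M=\hat N_k$ or $M=\hat E_k^\circ$. In the expansion of the trace, four trails have coefficient
$$\langle b_{\gamma_1},b_{\gamma_2}\rangle\langle a_{\gamma_2},a_{\gamma_3}\rangle\langle b_{\gamma_3},b_{\gamma_4}\rangle\langle a_{\gamma_4},a_{\gamma_1}\rangle .$$
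This has modulus at most $16$, and it vanishes unless their union $H$ is connected. Lemmas 6 and 7 give $\mathbb E\|\hat N_k\|^4\le\Xi^{O(1)}n$, which proves the first claim.

For $\hat E_k^\circ$, the union contains a cycle, so $\chi(H)\le0$. If $\chi(H)\le-1$, expand the four factors $1-\iota_C$ and apply the same lemmas. These terms total at most $\Xi^{O(1)}/n$.

If $\chi(H)=0$, all four lassos have the same cycle $C$. Its edges contribute
$$(\hat X^C)^4(1-\iota_C)\le\eta^2(\hat X^C)^2 .$$
The remaining factor is independent of this one, and its expectation has modulus at most $\hat h^{4R}K^{H\setminus C}$. Hence
$$\mathbb E\|\hat E_k^\circ\|^4\le\eta^2\,\Xi^{c_1}+\Xi^{O(1)}/n,$$
where $c_1$ comes from (2) and Lemma 6 and does not depend on $p'$. Choose $p'$ large and sum over $k\le R$. ∎

### Vectors attached to cycles

Consider pairs $(C,e)$, where $e$ is an edge of the cycle $C$ with either orientation. Such a pair is the same thing as a closed lasso starting with $e$, so Lemma 6 applies to it. Let $e^-$ be the directed edge preceding $e$ on $C$.

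Consider the trails $\gamma=(x_0,\dots,x_k)$ that have $x_k=e_1$, have $x_1,\dots,x_{k-1}\notin C$, and use no edge of $C$.

- Let $Y_k(C,e)$ be the sum of $X^\gamma a_\gamma$ over those that are paths with $x_0\notin C$.
- Let $Z_k(C,e)$ be the same sum over the others. For each of these, $C\cup\gamma$ is connected and has $\chi=-1$.

Put $Y_0(C,e)=a_e$. Prepending a step gives
$$\mathcal XY_0=X_{e^-}a_{e^-}+Y_1+Z_1,\qquad\mathcal XY_k=Y_{k+1}+Z_{k+1}\quad(1\le k\le\ell).$$

Let $\mathcal S$ be the set of pairs $(C,e)$ with $C$ significant. From now on, $Y_k$ and $Z_k$ denote the matrices with the above columns, indexed by $\mathcal S$. Put
$$Y=\sum_{k=0}^\ell z^kY_k,\qquad Z=\sum_{k=1}^{\ell+1}z^kZ_k+z^{\ell+1}Y_{\ell+1}.$$
For a symmetric matrix $M$, define a weighted shift on $\mathbb C^{\mathcal S}$ by $S(M)\delta_{(C,e)}=M_{e^-}\delta_{(C,e^-)}$. Then
$$(I-z\mathcal X)Y=Y_0\,(I-zS(X))-Z.\tag{7}$$
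Finally, define $J:\mathcal H\to\mathbb C^{\mathcal S}$ by $(J\psi)(C,e)=\psi(e)$.

**Lemma 9.** The significant cycles are vertex-disjoint with probability at least $1-\Xi^{O(1)}/n$. Moreover,
$$\mathbb E|\mathcal S|,\ [\![JN]\!],\ [\![Y]\!]\le\Xi^{O(1)},\qquad[\![Z]\!],\ [\![QY]\!],\ [\![J(Y-Y_0)]\!]\le\Xi^{O(1)}n^{-1/2}.$$

*Proof.* Every bound follows from Lemmas 6 and 7. One cycle has $\chi=0$, and two distinct cycles that meet have $\chi\le-1$. This gives the bound on $\mathbb E|\mathcal S|$ and the first assertion.

For the rest, expand the squared Frobenius norm of each coefficient. All the unions below are connected.

- The terms of $\|JN_k\|_F^2$ are bounded multiples of $\iota_CX^\gamma X^{\gamma'}$, where both paths start with an edge of $C$. So $\chi\le0$.
- The terms of $\|Y_k\|_F^2$ have the same form, with both paths ending on $C$. So $\chi\le0$. For $\|QY_k\|_F^2$, including $k=0$, the coefficients are at most $\kappa^2/n$.
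- The terms of $\|Z_k\|_F^2$ have $\chi\le-1$.
- For $k\ge1$, the terms of $\|JY_k\|_F^2$ are $\iota_C\iota_{C'}X^\gamma X^{\gamma'}$, where the common first edge of $\gamma,\gamma'$ lies on $C'$ and not on $C$. Thus $C'\ne C$ and $\chi\le-1$.

Sum over $k$, using $r^\ell\le1/n$ for the last term of $Z$. ∎

## 5. Proof of Theorem 1(a)

### Step 0: the good event

Consider the event that some cycle with $|A^C|\ge r^{-|C|}$ has length above $R$ or has an edge with $|A_e|>h$. By Markov's inequality, (H2), and $\operatorname{tr}K^k\le\kappa^2$, its probability is at most
$$\kappa^2\sum_{k>R}r^{2k}+\kappa^{2-2p}\sum_kkr^{2k}\le\kappa^{O(1)-p}.$$
We exclude this event, and also the event that two significant cycles meet.

We further require $|\mathcal S|$, and each sum $\sum r^k\|M_k\|$ controlled by Lemmas 5, 8 and 9, to be at most $\kappa^2$ times its stated bound. The total excluded probability is $O(\kappa^{-2})$.

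On the remaining event, the bounds of these lemmas hold, in the same form, for operator norms uniformly in $|z|\le r$. In particular,
$$\|N\|,\ \|G\|\le\kappa^{O(1)-p}\sqrt n,\qquad\|E-\hat E^{\rm sig}\|\le\kappa^{O(1)-p}.\tag{8}$$
Disjointness gives $JY_0=I$ and $\|J\|\le1$. The rest of this section is deterministic.

### Step 1: the model matrix

Let the columns of $\Phi$ be real orthonormal eigenvectors of $Q$ for all eigenvalues of modulus above $1/2$, and write $Q\Phi=\Phi\Lambda_0$. There are at most $4\kappa^2$ columns, because $\|Q\|_F\le\kappa$. Since $\Phi=Q\Phi\Lambda_0^{-1}$, any estimate with a factor $Q$ also holds with $\Phi$ or $\Phi^\top$ in its place, up to a factor $2$.

Set
$$\Lambda=\Lambda_0\oplus S(A).$$
Its size $m$ is at most $\Xi^{O(1)}$.

On a significant cycle, each edge has $|\hat X_e|\ge\eta\hat h^{-R}>2\kappa/n$. By (4), this forces $\hat A_e\neq0$, so $|A_e|\le h$. For any cycle of length at most $R$ with all $|A_e|\le h$,
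$$|A^C-\hat X^C|\le2R\hat h^R\kappa/n\le\eta/2 .$$
Thus significant cycles have $|A^C|\ge\eta/2$. Conversely, by Step 0, every cycle with $|A^C|\ge r^{-|C|}$ is significant.

Each orientation of a significant $k$-cycle gives one block of $S(A)$. List its edges so that $f_{j+1}=f_j^-$, and choose $\nu$ with $\nu^k=A^C$. Rescale the $j$-th basis vector by $\nu^{-j}A_{f_1}\cdots A_{f_j}$. The block becomes $\nu$ times a cyclic permutation matrix, which is normal. The product of the weights along any arc has modulus between $\eta h^{-R}/2$ and $h^R$, so this change of basis has condition number $\Xi^{O(1)}$.

It follows that $\operatorname{spec}\Lambda\subseteq\Sigma$, and that the two multisets coincide on $\{|\lambda|\ge1/r\}$. Moreover,
$$\|\Lambda\|\le\Xi,\qquad\|(\lambda-\Lambda)^{-1}\|\le\Xi^{O(1)}/\operatorname{dist}(\lambda,\operatorname{spec}\Lambda).\tag{9}$$
The resolvent bound also holds for each block separately.

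### Step 2: inverting modulo a small subspace

Let $U_0=[\Phi,\ Y_0]$ and $Q_0=Q(I-\Phi\Phi^\top)$, so that $\|Q_0\|\le1/2$. The first edge of a lasso lies on its cycle, so $\hat E^{\rm sig}=Y_0J\hat E^{\rm sig}$. By (5) and (6),
$$(I-z\mathcal A)G=T-U_0V,\tag{10}$$
where
$$T=I-zQ_0G-(E-\hat E^{\rm sig})-zDG,\qquad V=\begin{pmatrix}z\Phi^\top QG\\ J\hat E^{\rm sig}\end{pmatrix}.$$
Lemma 5 and (8) give $\|V\|\le\kappa^{O(1)}$.

We show that $T$ is invertible. Write
$$I-zQ_0G=(I-zQ_0)(I-\Theta),\qquad\Theta=z(I-zQ_0)^{-1}Q_0N .$$
Then $\|\Theta\|\le2\|QN\|\le\kappa^{O(1)}$. Since $Q_0$ commutes with its resolvent,
$$\|\Theta^2\|\le4\|QNQ\|\,\|N\|\le\kappa^{O(1)-p}.$$
For large $p$, the inverse $(I-\Theta)^{-1}=(I+\Theta)(I-\Theta^2)^{-1}$ therefore exists and has norm at most $\kappa^{O(1)}$. The other two terms of $T$ have norm at most $\kappa^{O(1)-p}$, by (5) and (8). Hence, for large $p$,
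$$\|T^{-1}\|\le\kappa^{O(1)}\qquad(|z|\le r).\tag{11}$$

### Step 3: an exact intertwining relation

Let $U=[G\Phi,\ Y]$. By (5), (6) and (7),
$$(I-z\mathcal A)U=U_0(I-z\Lambda)-\Delta,\qquad\Delta=[\Delta_0,\ \Delta_1],$$
where
$$\Delta_0=E\Phi+zQN\Phi+zDG\Phi,\qquad\Delta_1=Z+z(Q+D)Y-zY_0S(Q).$$
Lemmas 5 and 9, together with $\|S(Q)\|\le\kappa/n$, give
$$\|\Delta_0\|\le\kappa^{O(1)}n^{-1/2},\qquad\|\Delta\|\le\Xi^{O(1)}n^{-1/2}.\tag{12}$$

Define the holomorphic matrices
$$\tilde U=U+GT^{-1}\Delta,\qquad F=I-z\Lambda-VT^{-1}\Delta .$$
Then $\|\tilde U\|\le\Xi^{O(1)}$, and (10) gives the exact relation
$$(I-z\mathcal A)\tilde U=U_0F.\tag{13}$$

Let $\Gamma=\begin{pmatrix}\Phi^\top\\ J\end{pmatrix}$. Lemmas 5 and 9 give $\|\Gamma G\|\le\Xi^{O(1)}$. Combining them with (11) and (12),
$$\Gamma\tilde U=\begin{pmatrix}I&0\\ JN\Phi&I\end{pmatrix}+O\big(\Xi^{O(1)}n^{-1/2}\big),\qquad\|JN\Phi\|\le\Xi^{O(1)}.$$
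So $\Gamma\tilde U$ is invertible for all $|z|\le r$.

### Step 4: reduction to $F$

Let $\mathcal P=\begin{pmatrix}I-z\mathcal A&-U_0\\ \Gamma&0\end{pmatrix}$. By (10) and (13),
$$\mathcal P\begin{pmatrix}G&\tilde U\\-V&F\end{pmatrix}=\begin{pmatrix}T&0\\ \Gamma G&\Gamma\tilde U\end{pmatrix},\qquad\mathcal P\begin{pmatrix}I&\tilde U\\0&F\end{pmatrix}=\begin{pmatrix}I-z\mathcal A&0\\ \Gamma&\Gamma\tilde U\end{pmatrix}.$$
The first identity shows that $\mathcal P$ is invertible. The second gives
$$\det\mathcal P\cdot\det F=\det(I-z\mathcal A)\cdot\det(\Gamma\tilde U).$$
Therefore $\det(I-zB)$ and $\det F$ have the same zeros in $|z|\le r$, with the same multiplicities.

We also have
$$\ker(I-z\mathcal A)=\tilde U\ker F.\tag{14}$$
One inclusion is (13). For the other, let $\psi\in\ker(I-z\mathcal A)$ and put $v=(\Gamma\tilde U)^{-1}\Gamma\psi$. Then $\mathcal P$ maps both $(\psi,0)$ and $(\tilde Uv,Fv)$ to $(0,\Gamma\psi)$, so these vectors are equal.

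### Step 5: counting zeros

For $t\in[0,1]$, let $F_t=I-z\Lambda-tVT^{-1}\Delta$. Suppose that $F_t(1/\lambda)v=0$ with $v\ne0$ and $|\lambda|\ge1/r$. Since $\|VT^{-1}\Delta\|\le\Xi^{O(1)}n^{-1/2}\le1/2$, we get $|\lambda|\le2\|\Lambda\|$, and then
$$\|(\lambda-\Lambda)v\|\le\Xi^{O(1)}n^{-1/2}\|v\|.\tag{15}$$
By (9), $\lambda$ lies within $\sigma_0=\Xi^{O(1)}n^{-1/2}$ of $\operatorname{spec}\Lambda$.

Take the union of the open discs of radius $2\sigma_0$ centred at the eigenvalues of $\Lambda$. Each component has diameter at most $4m\sigma_0\le\sigma<\varepsilon/4$. A component that meets $\{|\lambda|\ge1+\varepsilon\}$ therefore has closure in $\{|\lambda|>1/r\}$, and $\det F_t(1/\lambda)$ never vanishes on its boundary.

By the argument principle, the number of zeros in such a component does not depend on $t$. At $t=0$ it counts elements of $\Sigma$, and at $t=1$ it counts eigenvalues of $B$. Matching within each component proves (a). ∎

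## 6. Proof of Theorem 1(b)

**Lemma 10.** Let $\mu$ be real and deterministic, with $|\mu|\ge1/r$. Let $\varphi,\varphi'$ be columns of $\Phi$, and put $u=\pi N(1/\mu)\varphi$ and $u'=\pi N(1/\mu)\varphi'$. Then
$$\mathbb E\Big|\langle u,u'\rangle-\sum_x(g_\mu(x)-1)\varphi(x)\varphi'(x)\Big|\le\kappa^{O(1)-p}.$$

*Proof.* The eigenvalue equation and (H1) give $\|\varphi\|_\infty,\|\varphi'\|_\infty\le2\kappa/\sqrt n$. Distinct paths from the same vertex have distinct edge sets. Hence
$$\mathbb E\langle u,u'\rangle=\sum_{k=1}^\ell\mu^{-2k}\sum_{\text{paths }\gamma=(x_0,\dots,x_k)}\varphi(x_k)\varphi'(x_k)\prod_{e\in\gamma}(K_e-Q_e^2).$$
By (3), deleting the terms $Q_e^2$ changes the total weight of the paths of length $k$ by at most $k\kappa^6$. Adding the sequences with a repeated vertex changes it by at most $k^2\kappa^6$. After these changes, the inner sum equals $\sum_x(K^k\mathbf 1)(x)\varphi(x)\varphi'(x)$. Using (2) also for the terms $k>\ell$, we obtain
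$$\mathbb E\langle u,u'\rangle=\sum_x(g_\mu(x)-1)\varphi(x)\varphi'(x)+O\big(\kappa^{O(1)}/n\big).$$

Define $\hat u,\hat u'$ with $\hat N$ in place of $N$. Lemma 5 and Cauchy–Schwarz give
$$\mathbb E|\langle u,u'\rangle-\langle\hat u,\hat u'\rangle|\le\kappa^{O(1)-p}.$$

It remains to bound the variance of $\langle\hat u,\hat u'\rangle$. This is a sum of covariances of $\hat X^{\gamma_1}\hat X^{\gamma_2}$ and $\hat X^{\gamma_3}\hat X^{\gamma_4}$, where the paths in each pair start at the same vertex. The coefficients have modulus at most $16\kappa^4/n^2$. A covariance vanishes unless the two pairs share an edge, and then their union $H$ is connected. By Lemma 7 and $K_e\le1$, each covariance has modulus at most $\Xi^{O(1)}K^H$. Lemma 6 now bounds the variance by $\Xi^{O(1)}/n$. ∎

There are at most $(4\kappa^2)^3$ relevant triples $(\mu,\varphi,\varphi')$. Outside a further event of probability $\kappa^{-2}$, all the errors in Lemma 10 are therefore at most $\kappa^{O(1)-p}$. The total excluded probability is $O(\kappa^{-2})\le1/\kappa$.

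Let $\mu$ and $\xi$ be as in (b). Let $\lambda$ be the eigenvalue of $\xi$, and put $z=1/\lambda$, so that $|z|\le r$. By (14), $\mathbf a\xi=\tilde Uv$ with $v\neq0$ and $Fv=0$.

Write $v=v'+v''$, where $v'$ consists of the coordinates belonging to the $\mu$-eigenspace of $Q$. The remaining blocks of $\Lambda$ have spectrum at distance at least $n^{-1/4}/2$ from $\lambda$. So (9) and (15) give
$$\|v''\|\le\Xi^{O(1)}n^{-1/4}\|v\|.$$
Normalize $\xi$ so that $\|v'\|=1$, and put $\varphi=\Phi v'$. Then
$$\mathbf a\xi=G(z)\varphi+GT^{-1}\Delta_0v'+\tilde Uv''.$$
By (8), (11) and (12), the second term has norm at most $\kappa^{O(1)-p}$. The third has norm at most $\Xi^{O(1)}n^{-1/4}$. Since $\sum r^k\|N_kQ\|\le\kappa^{O(1)}$ and $|z-1/\mu|\le n^{-1/3}$, replacing $z$ by $1/\mu$ in the first term costs at most $\ell\kappa^{O(1)}n^{-1/3}$. Applying $\pi$,
$$y=\varphi+u+O\big(\kappa^{O(1)-p}\big),\qquad u=\pi N(1/\mu)\varphi .$$

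Lemma 5 gives $\|u\|\le\kappa^{O(1)}$ and $\|\Phi^\top u\|\le\kappa^{O(1)}n^{-1/2}$. Together with Lemma 10, extended sesquilinearly, this yields
$$\mathsf P_\mu y=\varphi+O\big(\kappa^{O(1)-p}\big),\qquad\|y\|^2=\sum_xg_\mu(x)|\varphi(x)|^2+O\big(\kappa^{O(1)-p}\big).$$
By (2) and (3), $1\le g_\mu(x)\le\kappa^{O(1)}$. Taking $p$ large proves (b). ∎

## References

- [ALS] E. Abbe, S. Li, A. Sly, *Learning sparse graphons and the generalized Kesten–Stigum threshold*, arXiv:2006.07695.
- [BCN] C. Bordenave, S. Coste, R. R. Nadakuditi, *Detection thresholds in very sparse matrix completion*, Found. Comput. Math. (2023).
- [BLM] C. Bordenave, M. Lelarge, L. Massoulié, *Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs*, Ann. Probab. 46 (2018).
- [BSXY] C. Brennecke, A. Schertzer, C. Xu, H.-T. Yau, *The two point function of the SK model without external field at high temperature*, arXiv:2212.14476.
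- [Cos] S. Coste, *Sparse matrices: convergence of the characteristic polynomial seen from infinity*, Electron. J. Probab. (2023).
- [DHS] J. Ding, S. B. Hopkins, D. Steurer, *Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks*, arXiv:2008.13735.
- [FSZ] M. Fernandez V, L. Stephan, Y. Zhu, *Achieving the Kesten–Stigum bound in the non-uniform hypergraph stochastic block model*, arXiv:2604.20907.
- [Mas] L. Massoulié, *Community detection thresholds and the weak Ramanujan property*, STOC 2014.
- [McK] T. McKenzie, *An Alon–Boppana bound for the non-backtracking operator*, arXiv:2609.17529.
- [MCN] A. M. Mambuca, C. Cammarota, I. Neri, *Dynamical systems on large networks with predator-prey interactions are stable and exhibit oscillations*, arXiv:2009.11211.
- [SM] L. Stephan, L. Massoulié, *Non-backtracking spectra of weighted inhomogeneous random graphs*, Math. Stat. Learn. 5 (2022); arXiv:2004.07408.
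- [SZ] J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007).
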